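\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sur}{\mathcal{S}}

\begin{document}
\title{\Large Nonparametric Identification of Markup Levels and Returns to Scale from Revenue Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Revenue data are thought to identify markups at best up to an unknown scale, which must be fixed by assuming the returns to scale or a parametric demand function. We show that neither assumption is needed when firms sell in two markets. Given an exogenous cost shifter with large support and one demand shifter per market, the production function is nonparametrically identified up to the unit of output, and each firm's markup is identified in level. Unobserved demand heterogeneity may be infinite-dimensional, persistent, and correlated with productivity. When the cost shifter is an input price, conduct may be oligopolistic and unknown. Under monopolistic competition, capital can serve as the cost shifter, and returns to scale are identified as well.
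\end{abstract}

\section{Introduction}

The production approach measures a firm's markup as the output elasticity of a flexible input divided by that input's share of revenue (Hall, 1988; De Loecker and Warzynski, 2012). The share is recorded in the firm's accounts. The elasticity must be estimated, and most datasets lack the output quantities needed to do so. Revenue is a poor substitute (Marschak and Andrews, 1944; Klette and Griliches, 1996). Bond et al.\ (2021) show that the revenue elasticity carries no information about the markup, and Van Dijcke (2022) proves a general non-identification result for revenue production functions.

Kasahara and Sugita (2020) showed that much can be recovered nonetheless. Under monopolistic competition with a common nonparametric demand function, revenue data identify the production function, total factor productivity (TFP), and markups up to normalization. Chow, Kasahara, and Sugita (2026) add a scalar demand shock that is transitory, or persistent if a supply-side instrument is available.

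Two problems remain. The first is the \emph{level} of markups. In both papers all markups can be multiplied by a common constant without changing the data, so the data do not say whether prices exceed marginal cost by five percent or by fifty. The constant is fixed by assuming local constant returns to scale. Other studies assume global constant returns (Flynn, Gandhi, and Traina, 2019) or constant-elasticity demand (Klette and Griliches, 1996; De Loecker, 2011).\footnote{Fernald et al.\ (2026) discuss the costs of assuming constant returns. De Ridder, Grassi, and Morzenti (2025) study what revenue data reveal about trends and dispersion in markups. Kirov, Mengano, and Traina (2025) model markups as a function of observables and fixed effects.} The second problem is the demand side. Firms differ persistently in many unobserved ways and often face unobserved rivals. Doraszelski and Li (2025) accommodate such heterogeneity, but they use output quantities.

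This paper addresses both problems for firms that sell in two markets, such as a domestic and an export market. The identifying restriction is that physical output adds up across markets. If marginal cost were constant, demand expansions in the two markets would have additive effects on the firm's sales. This holds for every firm, so it survives averaging over heterogeneity of any dimension. We show that it holds only when output is measured in its true units.

Our main result, Proposition \ref{P-main}, identifies the production function up to a multiplicative constant, and hence each firm's markup in level. It uses an exogenous input price and one demand shifter per market. It places no restriction on the dimension of the unobservables, their dependence, or their law of motion, and it does not specify conduct. It uses neither output prices nor the division of revenue between the markets. To our knowledge, it is the first result that identifies markup levels from revenue data with nonparametric technology and demand and no assumption on returns to scale.

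We also treat datasets in which all firms pay the same input price. Under monopolistic competition, capital then serves as the cost shifter, and returns to scale are identified too (Proposition \ref{P-capital}). In the model of Kasahara and Sugita (2020), the adding-up restriction gives a closed-form expression for the unknown scale (Proposition \ref{P-KS}).

These results have costs. The shifters must be exogenous given controls, and, except in Proposition \ref{P-KS}, the cost shifter must have large support. The fully nonparametric statement also requires bounded heterogeneity and a rank condition. Neither of these last two is needed to rule out a uniform rescaling of markups (Proposition \ref{P-monotone}).

Section \ref{sec:one} explains why one market is not enough. Subsections \ref{sec:setting} and \ref{sec:example} present the setting and a parametric example, and subsection \ref{sec:np} proves the main result. Subsections \ref{sec:capital} and \ref{sec:KS} consider a common input price. Section \ref{sec:conclusion} concludes.

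\section{Relabeling Output in a Single Market\label{sec:one}}

Suppose that a firm with inputs $X$ produces $F(X)$ and earns $R(F(X),\xi)$, where $\xi$ collects everything that the researcher does not observe. Let $g$ be a smooth increasing bijection of $(0,\infty)$, and define
\[
\tilde F:=g\circ F,\qquad \tilde R(y,\xi):=R(g^{-1}(y),\xi).
\]
Both structures assign the same revenue to every input vector. They therefore generate the same choices and the same data, however long the panel and whatever instruments are available. Yet every output elasticity and every markup is multiplied by $yg'(y)/g(y)$. If $g$ is convex, the relabeling even preserves the concavity of revenue.

The restrictions in Kasahara and Sugita (2020) force $g$ to be a power function, $g(y)=cy^{b}$, and $b$ is their scale parameter. When demand is unrestricted, the entire function $g$ is unknown. To determine it, we need a property of output that a nonlinear $g$ destroys. Addition across markets is such a property.

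\section{Identification}

\subsection{Setting\label{sec:setting}}

We consider one period and omit firm subscripts. Variables are in levels, since it is in levels that output adds up. A firm buys a flexible input $M$ at a price $W$, which it takes as given, and produces $\Omega F(M)$, where $\Omega$ is TFP. Capital and labor are predetermined. Until subsection \ref{sec:capital} we condition on them, so $F$ may depend on them in any way.

The firm sells in markets $j=1,2$, the second of which may pool all outlets other than the first. An observed variable $Z_j$ shifts demand in market $j$ only. The firm's unobserved \emph{type} $\xi\in\Xi$ includes $\Omega$, its demand curves, its transport costs, its rivals' characteristics, and the conduct in each market.

Let $Q_j(c,z_j,\xi)$ be the quantity that the firm ships to market $j$ in equilibrium when its marginal cost is $c$. Our only assumption on conduct is that this function exists: the firm's costs and its other market affect market $j$ through its marginal cost alone. Monopolistic competition has this property. So do Cournot and Bertrand competition with a unique equilibrium, as in Atkeson and Burstein (2008), because a firm's technology enters the first-order conditions only through its marginal cost.\footnote{The property fails if $W$ also moves rivals' costs, or if a rival with non-constant marginal cost is active in both markets.}

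Marginal cost is $\lambda/\Omega$, where $\lambda:=W/F'(M)$. Define $q_j(\lambda,z_j,\xi):=Q_j(\lambda/\Omega,z_j,\xi)/\Omega$, which absorbs TFP. Production equals total shipments, so with $Z:=(Z_1,Z_2)$,
\begin{equation}
F(M)=D\bigl(W/F'(M),Z,\xi\bigr),\qquad D(\lambda,z,\xi):=q_1(\lambda,z_1,\xi)+q_2(\lambda,z_2,\xi).\label{eq:eqm}
\end{equation}
If $R$ is total revenue, the firm's average price divided by its marginal cost is
\begin{equation}
\mu=\frac{R}{\lambda F(M)}=\frac{MF'(M)/F(M)}{WM/R}.\label{eq:markup}
\end{equation}
Replacing $F$ by $cF$ changes the unit of output and leaves $\mu$ unchanged. Our goal is to identify $F$ up to this constant.

\begin{assumption}\label{A-model}
(a) $F$ is a twice continuously differentiable bijection of $(0,\infty)$ onto itself, with $F'>0$.

(b) $\Xi$ is a separable metric space and is the support of $\xi$. The shifters take values in $\Z=\Z_1\times\Z_2$, where each $\Z_j$ is a nondegenerate compact interval or a two-point set. Each $q_j$ is nonnegative, continuous, and strictly increasing in $z_j$. For every $(z,\xi)$, $D(\cdot,z,\xi)$ is a strictly decreasing bijection of $(0,\infty)$, with inverse $\Lambda(\cdot,z,\xi)$. For every $\lambda>0$ and $z$, $E\int_\lambda^\infty D(x,z,\xi)\,dx<\infty$.

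(c) For every $(z,\xi)$, $m\mapsto\Lambda(F(m),z,\xi)F'(m)$ is a strictly decreasing bijection of $(0,\infty)$.
\end{assumption}

Under monopolistic competition, $\Lambda(y,z,\xi)$ is marginal revenue when output $y$ is optimally divided between the markets, and the integral in (b) is profit at a constant marginal cost $\lambda$. Part (c) says that input demand slopes down. It follows from (a) and (b) if $F$ is concave.

\begin{assumption}\label{A-data}
The joint distribution of $(R,M,W,Z,V)$ is known, where $V$ is a possibly empty vector of controls. Given $V$, $(W,Z)$ is independent of $\xi$ and has support $(0,\infty)\times\Z$.
\end{assumption}

The controls may include the firm's history. Nothing is assumed about how $\xi$ evolves, and $\xi$ need not be recoverable from observables. A \emph{structure} consists of $F$, $\Xi$, $q_1$, $q_2$, the revenue of each type, and the distribution of $\xi$ given $V$. We mark a second structure with tildes.

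Given $z_j^0<z_j^1$ in $\Z_j$, write $z^{ab}:=(z_1^a,z_2^b)$, and define the cross difference of a function of $z$ by
\[
\Delta\phi:=\phi(z^{11})-\phi(z^{10})-\phi(z^{01})+\phi(z^{00}).
\]
By (\ref{eq:eqm}), $\Delta D(\lambda,\cdot,\xi)=0$ for every $\lambda$ and $\xi$.

\subsection{Identification in a Parametric Example\label{sec:example}}

Let $F(M)=M^{\alpha}$ with $0<\alpha\le1$. Let competition be monopolistic, with $q_j=a_j(z_j,\xi)\lambda^{-\sigma}$ and $\sigma>1$. The functions $a_j$ are bounded and strictly increasing in $z_j$, but otherwise arbitrary. The markup is $\mu=\sigma/(\sigma-1)$. Solving (\ref{eq:eqm}) gives
\[
M^{\theta}=(\alpha/W)^{\sigma}\{a_1(Z_1,\xi)+a_2(Z_2,\xi)\},\qquad\theta:=\alpha+\sigma(1-\alpha).
\]
The revenue share of materials is $s=\alpha/\mu=1-\theta/\sigma$, and the price elasticity of input demand is $-\sigma/\theta$. Both reveal the same single function of $(\alpha,\sigma)$, which is the problem of Section \ref{sec:one}.

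Now consider $\Delta E[M^{t}\mid W,Z=z,V]$ for $t>0$. It is a positive multiple of $E[\Delta(a_1+a_2)^{t/\theta}\mid V]$. By strict convexity or concavity, it is positive for $t>\theta$ and negative for $t<\theta$. Thus $\theta$ is identified as the only power of $M$ whose mean is additive in the two shifters. Then
\[
\mu=\frac{\theta}{\theta-1+s},\qquad\alpha=s\mu .
\]

In this example a power of $M$ undoes the rise in marginal cost for all firms at once. In general no transformation of $M$ does so. We use the input price instead.

\subsection{Nonparametric Identification\label{sec:np}}

\subsubsection{Step 1: Identification of the Distribution of Input Demand}

Let $\Psi(m,w,z,v):=\Pr(M>m\mid W=w,Z=z,V=v)$.

\begin{lem}\label{L-law}
Suppose that Assumptions \ref{A-model} and \ref{A-data} hold. Then, for almost every $v$ and all $(m,w,z)$,
\begin{equation}
\Psi(m,w,z,v)=\Pr\bigl(\Lambda(F(m),z,\xi)F'(m)>w\mid V=v\bigr).\label{eq:psi}
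\end{equation}
If a second structure satisfies these assumptions and generates the same data, then $g:=\tilde F\circ F^{-1}$ satisfies, for all $(y,z)$,
\begin{equation}
\Lambda(y,z,\xi)\overset{d}{=}g'(y)\,\tilde\Lambda(g(y),z,\tilde\xi)\quad\text{given }V.\label{eq:law}
\end{equation}
\end{lem}

\begin{proof}
Equation (\ref{eq:eqm}) is equivalent to $\Lambda(F(M),Z,\xi)F'(M)=W$. By Assumption \ref{A-model}(c), it has a unique continuous solution $M(W,Z,\xi)$, and $M(w,z,\xi)>m$ if and only if $\Lambda(F(m),z,\xi)F'(m)>w$. By conditional independence, the law of $M$ given $(w,z,v)$ is that of $M(w,z,\xi)$ given $v$. This law is weakly continuous in $(w,z)$, so the data determine it on the whole support. This proves (\ref{eq:psi}). Equating its right-hand sides for the two structures, with $y=F(m)$ and $g'(y)=\tilde F'(m)/F'(m)$, gives (\ref{eq:law}).
\end{proof}

\subsubsection{Step 2: The Adding-Up Restriction}

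For a positive function $\kappa$, interpreted as a hypothetical marginal cost curve, define the surplus
\begin{equation}
\Sur(\kappa,z,\xi):=\int_0^\infty\bigl(\Lambda(y,z,\xi)-\kappa(y)\bigr)^+dy
=\int_0^\infty\!\!\int_0^\infty 1\{\kappa(y)<x\}\,1\{y<D(x,z,\xi)\}\,dy\,dx.\label{eq:S}
\end{equation}
For a constant $\kappa=\lambda$, it equals $\int_\lambda^\infty D(x,z,\xi)\,dx$, which is additive in $z_1$ and $z_2$. By (\ref{eq:psi}), the true technology therefore solves
\begin{equation}
\Delta\int_0^\infty\!\!\int_{\lambda F'(m)}^\infty\Psi(m,w,\cdot,v)\,dw\,dm=0\qquad\text{for all }\lambda>0.\label{eq:moment}
\end{equation}
The only unknown in (\ref{eq:moment}) is $F$. The next lemma states what this equation implies for an alternative technology.

\begin{lem}\label{L-add}
Suppose that two structures satisfy Assumption \ref{A-model}(b), and that (\ref{eq:law}) holds for a twice continuously differentiable bijection $g$ of $(0,\infty)$ with $g'>0$. Then, for every $\lambda>0$, $\Sur(\lambda g',z,\xi)$ has a finite mean and $E[\Delta\Sur(\lambda g',\cdot,\xi)\mid V]=0$.
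\end{lem}

\begin{proof}
By Tonelli's theorem, (\ref{eq:law}), and the change of variable $\tilde y=g(y)$,
\[
E[\Sur(\lambda g',z,\xi)\mid V]=\int_0^\infty E\bigl[(\tilde\Lambda(\tilde y,z,\tilde\xi)-\lambda)^+\mid V\bigr]d\tilde y
=E\Bigl[\int_\lambda^\infty\tilde D(x,z,\tilde\xi)\,dx\Bigm|V\Bigr].
\]
The last expression is integrable, and $\Delta\tilde D=0$.
\end{proof}

A marginal cost curve that is flat in the alternative structure is thus the curve $\lambda g'$ in the true one, and along it the two markets must not interact on average. To measure the interaction, define
\[
h(y,x,\xi):=\Delta\bigl(D(x,\cdot,\xi)-y\bigr)^+=-\Delta\min\{D(x,\cdot,\xi),y\},
\]
where the equality uses $\Delta D=0$. With $\delta_j:=q_j(x,z_j^1,\xi)-q_j(x,z_j^0,\xi)>0$, direct calculation gives
\[
h(y,x,\xi)=\bigl(\min\{y-D(x,z^{00},\xi),\ \delta_1,\ \delta_2,\ D(x,z^{11},\xi)-y\}\bigr)^+ .
\]
Hence $h$ is continuous and nonnegative, $\int h\,dy=\delta_1\delta_2$, and
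\begin{equation}
h(y,x,\xi)>0\iff\Lambda(y,z^{00},\xi)<x<\Lambda(y,z^{11},\xi).\label{eq:hpos}
\end{equation}

\begin{lem}\label{L-green}
Fix a type with $\int_1^\infty D(x,z^{11},\xi)\,dx<\infty$. Let $\kappa>0$ be continuously differentiable. Suppose that there are $0<y_a<y_b$ such that $\kappa(y)<\Lambda(y,z^{00},\xi)$ for $y\le y_a$ and $\kappa(y)>\Lambda(y,z^{11},\xi)$ for $y\ge y_b$. Then
\[
\Delta\Sur(\kappa,\cdot,\xi)=-\int_0^\infty h(y,\kappa(y),\xi)\,\kappa'(y)\,dy .
\]
\end{lem}

\begin{proof}
Omit $\xi$. Since $\int_x^\infty\min\{D(x',z),y\}\,dx'=\int_0^y(\Lambda(t,z)-x)^+dt<\infty$,
\[
H(y,x):=\int_x^\infty h(y,x')\,dx'=-\int_0^y\Delta(\Lambda(t,\cdot)-x)^+dt .
\]
So $H$ has the continuous partial derivatives $H_x=-h$ and $H_y=-\Delta(\Lambda(y,\cdot)-x)^+$. Integrating along the graph of $\kappa$,
\[
H(y_b,\kappa(y_b))-H(y_a,\kappa(y_a))=-\int_{y_a}^{y_b}\Delta(\Lambda-\kappa)^+dy-\int_{y_a}^{y_b}h(y,\kappa(y))\kappa'(y)\,dy .
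\]
By (\ref{eq:hpos}), $H(y_b,\kappa(y_b))=0$. For $t\le y_a$, both $\kappa(t)$ and $\kappa(y_a)$ lie below all four values $\Lambda(t,z^{ab})$. Hence $\Delta(\Lambda(t,\cdot)-\kappa(y_a))^+=\Delta\Lambda(t,\cdot)=\Delta(\Lambda(t,\cdot)-\kappa(t))^+$, and so $-H(y_a,\kappa(y_a))=\int_0^{y_a}\Delta(\Lambda-\kappa)^+dy$. The result follows because $(\Lambda-\kappa)^+$ vanishes beyond $y_b$ and $h(y,\kappa(y))$ vanishes outside $[y_a,y_b]$.
\end{proof}

\subsubsection{Step 3: Identification of Production Function and Markup Levels}

We first exclude convex and concave relabelings. These include $g(y)=cy^b$, which rescales all markups by $b$.

\begin{prop}\label{P-monotone}
Suppose that two structures satisfy Assumptions \ref{A-model} and \ref{A-data} and generate the same data. If $\tilde F'/F'$ is monotone, then $\tilde F=cF$ for a constant $c>0$, and every firm has the same markup in both structures.
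\end{prop}

\begin{proof}
The function $g'$ is monotone. Suppose that $g''(y^*)\neq0$ for some $y^*$. Take any $\xi^*\in\Xi$ and choose $\lambda$ so that $x^*:=\lambda g'(y^*)$ lies strictly between $\Lambda(y^*,z^{00},\xi^*)$ and $\Lambda(y^*,z^{11},\xi^*)$. Put $\kappa=\lambda g'$.

For each $x$ there is $y(x)\in[0,\infty]$ such that $\{y:\kappa(y)<x\}$ equals $(0,y(x))$ if $\kappa$ is nondecreasing and $(y(x),\infty)$ if it is nonincreasing. The inner integral in (\ref{eq:S}) is then $\min\{D,y(x)\}$ or $(D-y(x))^+$, respectively. Therefore, for almost every $\xi$,
\[
\Delta\Sur(\kappa,\cdot,\xi)=\mp\int_0^\infty h(y(x),x,\xi)\,dx,
\]
where $h=0$ at $y\in\{0,\infty\}$ and the sign is the same for all types. Since $\kappa'(y^*)\ne0$, $y(\cdot)$ is continuous at $x^*$ with $y(x^*)=y^*$. By (\ref{eq:hpos}), the integrand is positive near $(x^*,\xi^*)$. As $\xi^*$ is in the support of $\xi$, $E[\Delta\Sur]\neq0$, which contradicts Lemma \ref{L-add}. Thus $g''=0$, and $g(0+)=0$ gives $g(y)=cy$.
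\end{proof}

If $g''$ changes sign, positive and negative interactions could cancel. The next two assumptions prevent this.

\begin{assumption}\label{A-compact}
$\Xi$ is compact.
\end{assumption}

This bounds heterogeneity but not its dimension. For example, let $q_j=z_j\exp\phi_j(\ln\lambda)$ with $z_j>0$. Then $\Xi$ may consist of all pairs of Lipschitz functions $(\phi_1,\phi_2)$ with $|\phi_j(0)|\le C$ and slopes in a fixed compact subinterval of $(-\infty,-1)$, under locally uniform convergence.

\begin{assumption}\label{A-rank}
At least one of the following holds.

(a) $F$ is known to belong to a class $\mathcal F$ such that, for any $F,\tilde F\in\mathcal F$, the ratio $\tilde F'/F'$ is piecewise monotone with finitely many pieces.

(b) The $\Z_j$ are intervals, and there is a type $\xi^\circ\in\Xi$ with two properties: (i) every continuous $\phi$ with $E[\phi(\xi)\mid V]=0$ a.s.\ satisfies $\phi(\xi^\circ)=0$; (ii) each $q_j(\cdot,\cdot,\xi^\circ)$ is continuously differentiable with $\partial q_j/\partial z_j>0$.
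\end{assumption}

Condition (a) needs no controls and allows binary shifters. It only excludes technologies that oscillate infinitely often relative to one another. For example, $\mathcal F$ may contain every $F$ for which $\ln F'$ is a spline in $\ln M$, with unknown degree and an unknown number of knots. Such functions approximate any technology arbitrarily well on compact sets.\footnote{One may also take all technologies built from finitely many arithmetic operations, exponentials, and logarithms. They are definable in an o-minimal structure (Wilkie, 1996), and definable functions of one variable are piecewise monotone with finitely many pieces (van den Dries, 1998, Chapter 3).}

Condition (b) does not restrict the technology, and it needs to hold only in the true structure. Property (i) follows from bounded completeness of $V$ for $\xi$ (cf.\ Newey and Powell, 2003), but it is much weaker. A single scalar control can suffice even if $\xi$ is infinite-dimensional. Let $V=t(\xi)+e$, where $e$ is independent normal noise and $t$ is continuous with a unique maximizer $\xi^\circ$. If $E[\phi(\xi)\mid V]=0$, deconvolution gives $E[\phi(\xi)\mid t(\xi)]=0$. The sets $\{t>t(\xi^\circ)-\epsilon\}$ have positive probability and shrink to $\xi^\circ$ by compactness, so $\phi(\xi^\circ)=0$.

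We now state the main result.

\begin{prop}\label{P-main}
Suppose that Assumptions \ref{A-model}--\ref{A-rank} hold. Then $F$ is identified up to a multiplicative constant. Consequently, the output elasticity $MF'(M)/F(M)$ and the markup $\mu$ of every firm are identified in level.
\end{prop}

\begin{proof}
Let a second structure satisfy Assumptions \ref{A-model}--\ref{A-compact} and generate the same data, with $\tilde F\in\mathcal F$ in case (a). It suffices to show that $g''=0$.

By compactness and continuity, the range of $\Lambda(y,z,\cdot)$ over $\Xi$ is the support of its distribution, and likewise for $\tilde\Lambda$. Thus (\ref{eq:law}) implies
\begin{equation}
\{\Lambda(y,z,\xi)/g'(y):\xi\in\Xi\}=\{\tilde\Lambda(g(y),z,\tilde\xi):\tilde\xi\in\tilde\Xi\}.\label{eq:range}
\end{equation}
For each $\lambda$, $\tilde D(\lambda,\cdot,\cdot)$ is bounded and bounded away from zero on $\Z\times\tilde\Xi$. It follows that, uniformly in $(z,\xi)$,
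\begin{equation}
\frac{\Lambda(y,z,\xi)}{g'(y)}\to\infty\ \text{ as }y\to0,\qquad\frac{\Lambda(y,z,\xi)}{g'(y)}\to0\ \text{ as }y\to\infty.\label{eq:proper}
\end{equation}
Lemma \ref{L-green} therefore applies to $\kappa=\lambda g'$ for almost every $\xi$, with $y_a$ and $y_b$ independent of $\xi$. Together with Lemma \ref{L-add}, it gives
\begin{equation}
E[J(\lambda,\xi)\mid V]=0,\qquad J(\lambda,\xi):=\int_0^\infty h(y,\lambda g'(y),\xi)\,g''(y)\,dy,\label{eq:J}
\end{equation}
for every $\lambda>0$ and every choice of $z_j^0<z_j^1$. The function $J(\lambda,\cdot)$ is continuous.

\emph{Case (a).} Suppose that $g''$ is not identically zero, and let $y_0:=\inf\{y:g''(y)\neq0\}\ge0$. By piecewise monotonicity of $g'$, there is $y_1>y_0$ such that $g''$ does not change sign on $(y_0,y_1)$. Choose $y^*\in(y_0,y_1)$ with $g''(y^*)\ne0$.

Define $\bar T(y):=\max_\xi\Lambda(y,z^{11},\xi)/g'(y)$. By (\ref{eq:range}), $\bar T(y)=\max_{\tilde\xi}\tilde\Lambda(g(y),z^{11},\tilde\xi)$, so $\bar T$ is strictly decreasing. Let $\xi^*$ attain $\bar T(y^*)$, and choose $\lambda$ with
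\[
\max\bigl\{\bar T(y_1),\ \Lambda(y^*,z^{00},\xi^*)/g'(y^*)\bigr\}<\lambda<\bar T(y^*).
\]
The integrand of $J$ vanishes for $y<y_0$ because $g''=0$ there. It vanishes for $y\ge y_1$ by (\ref{eq:hpos}), because $\lambda>\bar T(y)$. It has one sign in between, and it is nonzero near $(y^*,\xi^*)$ by (\ref{eq:hpos}). Hence $E[J(\lambda,\xi)]\neq0$, which contradicts (\ref{eq:J}).

\emph{Case (b).} By (\ref{eq:J}) and property (i), $J(\lambda,\xi^\circ)=0$ for every $\lambda$ and every $z_j^0<z_j^1$. Omit $\xi^\circ$, fix $z^{00}$ in the interior of $\Z$, and let $z_j^1=z_j^0+\epsilon$. Multiply $J$ by a continuous function $\chi(\lambda)$ with compact support in $(0,\infty)$, integrate over $\lambda$, and substitute $x=\lambda g'(y)$:
\[
\int_0^\infty\!\!\int_0^\infty h(y,x)\,\chi\Bigl(\frac{x}{g'(y)}\Bigr)\frac{g''(y)}{g'(y)}\,dy\,dx=0 .
\]
By (\ref{eq:hpos}) and (\ref{eq:proper}), the integrand vanishes outside a compact set that does not depend on $\epsilon$. Write $D(x):=D(x,z^{00})$. The function $h(\cdot,x)\ge0$ has mass $\delta_1\delta_2$, and its support shrinks to $D(x)$. Dividing by $\epsilon^2$ and letting $\epsilon\to0$, bounded convergence gives
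\begin{equation}
\int_0^\infty B(x)\,\ell(x)\,\chi(T(x))\,dx=0,\label{eq:limit}
\end{equation}
where
\[
B(x):=\frac{\partial q_1(x,z_1^0)}{\partial z_1}\frac{\partial q_2(x,z_2^0)}{\partial z_2}>0,\qquad
\ell(x):=\frac{g''(D(x))}{g'(D(x))},\qquad T(x):=\frac{x}{g'(D(x))}.
\]
By (\ref{eq:proper}), $T(x)\to0$ as $x\to0$ and $T(x)\to\infty$ as $x\to\infty$. Moreover,
\[
T'(x)/T(x)=1/x-\ell(x)D'(x),\qquad D'(x)\le0,
\]
so $T'>0$ wherever $\ell\ge0$.

We claim that $T'$ never vanishes. Suppose that $T'(x^*)=0$, so that $\ell(x^*)<0$. Put $t^*=T(x^*)$ and use $\chi(t)=(1-|t-t^*|/\eta)^+$ in (\ref{eq:limit}), with $0<\eta<t^*/2$. The set $\{x:\ell(x)\ge0,\ |T(x)-t^*|\le t^*/2\}$ is compact. It is therefore covered by finitely many compact intervals on which $T'$ is bounded away from zero. Hence the points with $\ell\ge0$ contribute at most $C\eta$ to (\ref{eq:limit}), for a constant $C$.

Near $x^*$ we have $B\ell\le-C'$ for some $C'>0$. Since $T'(x^*)=0$, for any $N$ and all small $\eta$ we have $\chi(T(x))\ge1/2$ whenever $|x-x^*|\le N\eta$. Hence the points with $\ell<0$ contribute at most $-C'N\eta$. Taking $N>C/C'$ contradicts (\ref{eq:limit}), which proves the claim.

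Thus $T$ is a homeomorphism of $(0,\infty)$, and $\chi\circ T$ ranges over all continuous functions with compact support. Equation (\ref{eq:limit}) then gives $\ell=0$. Since $D(x)$ takes every positive value, $g''=0$.

In both cases $\tilde F=cF$, and (\ref{eq:markup}) identifies $\mu$.
\end{proof}

\begin{rem}[Both shifters are needed]
Suppose that $Z_2$ is constant. For any $b>1$, set $\tilde F=F^b$, $\tilde\Lambda(y^b,z,\xi)=\Lambda(y,z,\xi)/(by^{b-1})$, $\tilde q_1=\tilde D$, and $\tilde q_2=0$, and leave each firm's revenue unchanged. This structure has the same input demand, satisfies the remaining parts of Assumptions \ref{A-model}--\ref{A-compact}, and multiplies every markup by $b$.
\end{rem}

\begin{rem}[Bounded technologies]
In case (a), $F$ may be bounded above, as for a CES technology with an elasticity of substitution below one. At the value of $\lambda$ chosen in the proof, the surplus integrands vanish beyond $y_1$ and $g(y_1)$, so every integral can be stopped there.
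\end{rem}

\begin{rem}[TFP]
TFP enters only through $q_1$ and $q_2$, so it cannot be separated from unrestricted demand heterogeneity. Proposition \ref{P-main} shows that this separation is unnecessary for measuring markups.
\end{rem}

\subsubsection{Comparison with Earlier Approaches}

Control function methods (e.g., Ackerberg, Caves, and Frazer, 2015) recover each firm's unobservables from its choices, which limits their dimension. We never recover $\xi$. Step 1 instead identifies the distribution of input demand one point at a time, as in consumer theory with unrestricted heterogeneity (Bhattacharya, 2015; Hausman and Newey, 2016).

That a firm's markets interact through its marginal cost is an idea of Bulow, Geanakoplos, and Klemperer (1985). Ahn and McQuoid (2017) and Almunia et al.\ (2021) use it to study increasing marginal cost. The closest work is Barrows, Ollivier, and Reshef (2023), who estimate returns to scale and demand elasticities from the revenue of multi-destination firms. They assume constant-elasticity demand and monopolistic competition.

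That additivity determines a cardinal scale goes back to Debreu (1960) and Luce and Tukey (1964), and it identifies the link function in Horowitz (2001). In those settings the additive components are nonrandom functions. Here they are arbitrary random functions, and they are evaluated at a marginal cost that itself depends on the unknown scale.

\subsection{Returns to Scale with a Common Input Price\label{sec:capital}}

Many datasets contain no variation in input prices. Let $W=1$, and write the technology as $F(M,K,L)$, with capital $K$ and labor $L$. Capital shifts marginal cost, and revenue reveals by how much.

\begin{assumption}\label{A-capital}
(a) $F$ is twice continuously differentiable with positive first derivatives. Each $F(\cdot,k,l)$ satisfies Assumption \ref{A-model}(a) and (c). The map $(m,k,l)\mapsto(F,1/F_M,l)$ is a homeomorphism of $(0,\infty)^3$ onto itself.

(b) Assumption \ref{A-model}(b) holds, $\Xi$ is connected, and the $\Z_j$ are intervals. Revenue is $R=\int_0^{F(M,K,L)}\Lambda(y,Z,\xi)\,dy$, and its mean over $\xi$ is finite at each $(k,l,z)$.

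(c) The distribution of $(R,M,K,L,Z,V)$ is known. Given $V$, $(K,L,Z)$ is independent of $\xi$ and has a positive density on $(0,\infty)^2\times\Z$.

(d) $E[\delta(M,K,L)\mid K,L,Z,V]=0$ a.s.\ implies $\delta(M,K,L)=0$ a.s.
\end{assumption}

Part (a) says that capital moves marginal cost over its full range along each isoquant, as it does for a Cobb--Douglas technology. The revenue formula in (b) holds when the firm takes its demand curves as given. The independence in (c) is implied by the timing assumption of Kasahara and Sugita (2020, Assumption 4(b)), with $V$ the lagged inputs and shifters. Part (d) is a standard completeness condition.

\begin{prop}\label{P-capital}
Suppose that Assumption \ref{A-capital} holds, and that either (i) $F$ is known to be homogeneous of some unknown degree, or (ii) Assumptions \ref{A-compact} and \ref{A-rank}(b) hold. Then $F$ is identified on the support of $(M,K,L)$ up to a multiplicative constant. All output elasticities, returns to scale, and markups are identified in level.
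\end{prop}

The Appendix gives the proof. The envelope theorem yields
\begin{equation}
\nabla_{(K,L)}E[R-M\mid K,L,Z,V]=E\bigl[(F_K,F_L)/F_M\bigm|K,L,Z,V\bigr],\label{eq:envelope}
\end{equation}
which identifies the isoquants. The adding-up restriction then determines the output of each isoquant.

\subsection{Fixing the Scale in the Control Function Model\label{sec:KS}}

Suppose, as in Kasahara and Sugita (2020), that all firms share one revenue function $R(Y,z)$ of physical output. Their Propositions 1 and 2 identify log output, the log production function, and log TFP up to location and a common scale $b>0$. In particular, revenue is identified as a function $\rho(u,z)$ of $u=a+b\ln Y$, with $a$ and $b$ unknown, and the identified markup is $b\mu$. With two markets, $b$ has a closed form that uses only local variation.

\begin{prop}\label{P-KS}
Suppose that Assumptions 1--5 of Kasahara and Sugita (2020) hold, and that
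\[
R(Y,z)=\max_{Y_1+Y_2=Y}\{R_1(Y_1,z_1)+R_2(Y_2,z_2)\},
\]
where the $R_j$ are twice continuously differentiable with $\partial^2R_j/\partial Y_j^2<0$. Suppose that at some interior point of the support both markets are served and $\partial^2R_j/\partial Y_j\partial z_j\neq0$ for $j=1,2$. Then, at that point,
\begin{equation}
\frac1b=\frac1{\rho_u}\Bigl(\rho_{uu}-\frac{\rho_{uz_1}\rho_{uz_2}}{\rho_{z_1z_2}}\Bigr).\label{eq:b}
\end{equation}
Markups and returns to scale are identified in level, and log TFP, log output, and log prices are identified up to location.
\end{prop}

\begin{proof}
Near the given point, let $q_j(\lambda,z_j)$ solve $\partial R_j/\partial Y_j=\lambda$. Then $R_Y=\Lambda(Y,z)$, the inverse of $q_1+q_2$, and $\Lambda_Y$, $\Lambda_{z_1}$, and $\Lambda_{z_2}$ are nonzero. By the envelope theorem, $R_{z_1}=\Gamma(\Lambda(Y,z),z_1)$, where $\Gamma(\lambda,z_1)$ is $\partial R_1/\partial z_1$ evaluated at $Y_1=q_1(\lambda,z_1)$. Differentiating gives $R_{z_1Y}=\Gamma_\lambda R_{YY}$ and $R_{z_1z_2}=\Gamma_\lambda R_{Yz_2}$. Hence $R_{z_1z_2}\neq0$ and
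\[
R_{YY}=R_{Yz_1}R_{Yz_2}/R_{z_1z_2}.
\]
With $Y(u)=e^{(u-a)/b}$, we have $\rho_u=R_YY'$, $\rho_{uz_j}=R_{Yz_j}Y'$, $\rho_{z_1z_2}=R_{z_1z_2}$, and $\rho_{uu}=R_{YY}(Y')^2+R_YY''$. The right-hand side of (\ref{eq:b}) therefore equals $Y''/Y'=1/b$.
\end{proof}

The same formula applies in Chow, Kasahara, and Sugita (2026) at any fixed value of their demand shock. Since it holds at every such point, it also provides a test of the two-market model.

\section{Concluding Remarks\label{sec:conclusion}}

The scale of markups is unidentified in revenue data because unobserved output can be relabeled. When a firm sells in two markets, only a change of unit preserves the fact that output adds up. Given suitable shifters, this identifies markup levels without an assumption on returns to scale, and it does so under demand heterogeneity of any dimension.

We have not studied estimation. For a parametric technology, (\ref{eq:moment}) supplies estimating equations that do not involve demand. Bounds for a cost shifter with limited support, and extensions to non-neutral productivity and input market power, remain open.

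\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ackerberg, D., Caves, K., and Frazer, G. (2015), ``Identification Properties of Recent Production Function Estimators,'' \emph{Econometrica}, 83, 2411--2451.

Ahn, J. and McQuoid, A. (2017), ``Capacity Constrained Exporters: Identifying Increasing Marginal Cost,'' \emph{Economic Inquiry}, 55, 1175--1191.

Almunia, M., Antr\`as, P., Lopez-Rodriguez, D., and Morales, E. (2021), ``Venting Out: Exports during a Domestic Slump,'' \emph{American Economic Review}, 111, 3611--3662.

Atkeson, A. and Burstein, A. (2008), ``Pricing-to-Market, Trade Costs, and International Relative Prices,'' \emph{American Economic Review}, 98, 1998--2031.

Barrows, G., Ollivier, H., and Reshef, A. (2023), ``Production Function Estimation with Multi-Destination Firms,'' CESifo Working Paper 10716.

Bhattacharya, D. (2015), ``Nonparametric Welfare Analysis for Discrete Choice,'' \emph{Econometrica}, 83, 617--649.

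Bond, S., Hashemi, A., Kaplan, G., and Zoch, P. (2021), ``Some Unpleasant Markup Arithmetic: Production Function Elasticities and Their Estimation from Production Data,'' \emph{Journal of Monetary Economics}, 121, 1--14.

Bulow, J., Geanakoplos, J., and Klemperer, P. (1985), ``Multimarket Oligopoly: Strategic Substitutes and Complements,'' \emph{Journal of Political Economy}, 93, 488--511.

Chow, C. P., Kasahara, H., and Sugita, Y. (2026), ``Identification and Estimation of Production Function and Consumer Demand Function under Monopolistic Competition from Revenue Data,'' arXiv:2603.01492.

Debreu, G. (1960), ``Topological Methods in Cardinal Utility Theory,'' in \emph{Mathematical Methods in the Social Sciences, 1959}, Stanford University Press.

De Loecker, J. (2011), ``Product Differentiation, Multiproduct Firms, and Estimating the Impact of Trade Liberalization on Productivity,'' \emph{Econometrica}, 79, 1407--1451.

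De Loecker, J. and Warzynski, F. (2012), ``Markups and Firm-Level Export Status,'' \emph{American Economic Review}, 102, 2437--2471.

De Ridder, M., Grassi, B., and Morzenti, G. (2025), ``The Hitchhiker's Guide to Markup Estimation,'' IGIER Working Paper 677.

Doraszelski, U. and Li, L. (2025), ``A Generalized Control Function Approach to Production Function Estimation,'' arXiv:2511.21578.

Fernald, J., Gandhi, A., Ruzic, D., and Traina, J. (2026), ``Micro and Macro Perspectives on Production-Based Markups,'' arXiv:2604.13224.

Flynn, Z., Gandhi, A., and Traina, J. (2019), ``Measuring Markups with Production Data,'' working paper.

Hall, R. (1988), ``The Relation between Price and Marginal Cost in U.S. Industry,'' \emph{Journal of Political Economy}, 96, 921--947.

Hausman, J. and Newey, W. (2016), ``Individual Heterogeneity and Average Welfare,'' \emph{Econometrica}, 84, 1225--1248.

Horowitz, J. (2001), ``Nonparametric Estimation of a Generalized Additive Model with an Unknown Link Function,'' \emph{Econometrica}, 69, 499--513.

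Kasahara, H. and Sugita, Y. (2020), ``Nonparametric Identification of Production Function, Total Factor Productivity, and Markup from Revenue Data,'' arXiv:2011.00143.

Kirov, I., Mengano, P., and Traina, J. (2025), ``Measuring Markups with Revenue Data,'' working paper.

Klette, T. and Griliches, Z. (1996), ``The Inconsistency of Common Scale Estimators When Output Prices Are Unobserved and Endogenous,'' \emph{Journal of Applied Econometrics}, 11, 343--361.

Luce, R. D. and Tukey, J. (1964), ``Simultaneous Conjoint Measurement: A New Type of Fundamental Measurement,'' \emph{Journal of Mathematical Psychology}, 1, 1--27.

Marschak, J. and Andrews, W. (1944), ``Random Simultaneous Equations and the Theory of Production,'' \emph{Econometrica}, 12, 143--205.

Newey, W. and Powell, J. (2003), ``Instrumental Variable Estimation of Nonparametric Models,'' \emph{Econometrica}, 71, 1565--1578.

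van den Dries, L. (1998), \emph{Tame Topology and O-minimal Structures}, Cambridge University Press.

Van Dijcke, D. (2022), ``On the Non-Identification of Revenue Production Functions,'' arXiv:2212.04620.

Wilkie, A. (1996), ``Model Completeness Results for Expansions of the Ordered Field of Real Numbers by Restricted Pfaffian Functions and the Exponential Function,'' \emph{Journal of the American Mathematical Society}, 9, 1051--1094.
\par}

\appendix
\section{Appendix: Proof of Proposition \ref{P-capital}}

Let two structures satisfy Assumption \ref{A-capital} and generate the same data. In case (i) both technologies are homogeneous, and in case (ii) both type spaces are compact. We construct a function $g$ that satisfies (\ref{eq:law}) and then apply the earlier arguments. As in Lemma \ref{L-law}, continuity lets us treat the conditional law of $(M,R)$ as known at every $(k,l,z)$, for almost every $v$.

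\paragraph{Marginal rates of substitution.}
By Assumption \ref{A-model}(c), the solution of (\ref{eq:eqm}) is the unique maximizer in
\[
\pi(k,l,z,\xi):=\max_m\Bigl\{\int_0^{F(m,k,l)}\Lambda(y,z,\xi)\,dy-m\Bigr\},
\]
and it is continuous in $(k,l)$. The value is finite for almost every $\xi$ and equals $R-M$. Since $\Lambda=1/F_M$ at the optimum, the envelope theorem gives $\nabla_{(k,l)}\pi=\tau$, where $\tau:=(F_K,F_L)/F_M>0$ is evaluated at the chosen inputs.

Integrate each component over an interval of $k$ or $l$, take expectations given $V$ using Tonelli's theorem, and differentiate. By Assumption \ref{A-capital}(c), this gives (\ref{eq:envelope}) almost surely. The same equation holds for $\tilde\tau$. By Assumption \ref{A-capital}(d) and continuity, $\tau=\tilde\tau$ on the support of $(M,K,L)$.

\paragraph{Isoquants.}
Use $(y,x,l)=(F,1/F_M,l)$ as coordinates on the input space. The set $I(y):=\{\Lambda(y,z,\xi):z\in\Z,\ \xi\in\Xi\}$ is an interval, because $\Z\times\Xi$ is connected. An input vector is chosen by some $(z,\xi)$ if and only if it belongs to $\mathcal E:=\{x\in I(y)\}$. The support of $(M,K,L)$ is the closure of $\mathcal E$.

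Let $z^-$ and $z^+$ be the lowest and highest corners of $\Z$. The union over $\xi$ of the sets $\{\Lambda(y,z^-,\xi)<x<\Lambda(y,z^+,\xi)\}$ is an open, dense subset $\mathcal E^\circ$ of $\mathcal E$ that meets every isoquant.

Within the isoquant $\{F=y\}$, the set where $x$ is interior to $I(y)$ is relatively open and connected. On it, $\tilde\tau=\tau$ implies that the tangential derivatives of $\tilde F$ vanish. So $\tilde F$ is constant there, and by continuity $\tilde F=g\circ F$ on $\mathcal E$ for some function $g$. Varying $m$ within $\mathcal E^\circ$ shows that $g$ is twice continuously differentiable with $g'(F)=\tilde F_M/F_M>0$. This equality extends to $\mathcal E$ by continuity.

The function $\tilde F$ takes every positive value on $\tilde{\mathcal E}$, which has the same closure as $\mathcal E$. The range of $g$ is therefore an open interval that is dense in $(0,\infty)$, so $g$ is a bijection of $(0,\infty)$.

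\paragraph{Output of each isoquant.}
Fix $y$ and $x\in I(y)$, and let $(m,k,l)$ have coordinates $(y,x,l)$ for some $l$. At this point $\tilde F=g(y)$ and $1/\tilde F_M=x/g'(y)$. Computing $\Pr(M>m\mid K=k,L=l,Z=z,V)$ in both structures gives
\[
\Pr\bigl(\Lambda(y,z,\xi)>x\mid V\bigr)=\Pr\bigl(g'(y)\tilde\Lambda(g(y),z,\tilde\xi)>x\mid V\bigr).
\]
The same equality holds with weak inequalities. Since $\Lambda(y,z,\xi)$ always lies in the interval $I(y)$, the two distributions coincide, which is (\ref{eq:law}).

The proofs of Propositions \ref{P-monotone} and \ref{P-main} use the data only through (\ref{eq:law}). In case (ii), case (b) of the proof of Proposition \ref{P-main} gives $g(y)=cy$. In case (i), let $\nu$ and $\tilde\nu$ be the degrees of homogeneity. Euler's theorem on $\mathcal E^\circ$ gives $\tilde\nu g(y)=\nu yg'(y)$ for all $y$. So $g$ is a power function, $g'$ is monotone, and the proof of Proposition \ref{P-monotone} gives $g(y)=cy$.

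In both cases $\tilde F=cF$ on $\mathcal E^\circ$. By continuity, $F$ and its first derivatives are identified on the whole support, up to the common factor $c$. \qed

\end{document}
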